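# Stabilisation of a compressible viscous drop by transport noise, and well-posedness for rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible Navier–Stokes equations with a free boundary driven by transport noise. Del Sarto, Hieber and Zöchling proved local well-posedness for this problem. We prove a global result. If the noise contains one nonzero rotation, small perturbations of a drop at rest exist for all time with high probability and relax exponentially, whatever their angular momentum. Without noise this conclusion is false. We also extend the local theorem to initial velocities of arbitrarily small positive regularity, infinitely many non-solenoidal transport fields and multiplicative forcing, and we prove a blow-up alternative.

## 1. Problem and results

### 1.1 The problem

Let $\mathcal O\subset\mathbb R^3$ be a bounded connected $C^2$ domain with boundary $\Gamma$ and outer normal $N$. Let
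$$\mathbb S(M)=\mu(M+M^\top)+\lambda(\operatorname{tr}M)I,\qquad \mu>0,\quad 2\mu+3\lambda>0 .$$
The pressure law is $\pi\in C^\infty(0,\infty)$ and the exterior pressure $\pi_e$ is constant. Let $(W^k)$ and $(B^k)$ be independent sequences of independent Brownian motions for a filtration satisfying the usual conditions. We write $\mathsf W$ for the merged sequence.

In the moving domain $\mathcal O_t=X(t,\mathcal O)$ we consider
$$
\begin{aligned}
&d\rho+\operatorname{div}(\rho u)\,dt+\textstyle\sum_k\operatorname{div}(\rho Q_k)\circ dW^k=0,\\
&d(\rho u)+\operatorname{div}\big(\rho u\otimes u+\pi(\rho)I-\mathbb S(\nabla u)\big)dt+\textstyle\sum_k\operatorname{div}(\rho u\otimes Q_k)\circ dW^k\\
&\hspace{4cm}=\rho\textstyle\sum_k\big(f_k\circ X^{-1}+G_k(x,\rho,u)\big)dB^k .
\end{aligned}
$$
The boundary condition is $(\mathbb S(\nabla u)-\pi(\rho)I)n=-\pi_en$, and $X$ is the flow of $u\,dt+\sum_kQ_k\circ dW^k$.

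As in [1], we work in the Lagrangian variables $v=u\circ X$ and $J=\det\nabla X$, with $\rho\circ X=\rho_0/J$. Put
$$\mathbb S_F(M)=\mathbb S(MF^{-1})\operatorname{cof}F,\qquad \mathbb T(F,M)=\mathbb S_F(M)-\big(\pi(\rho_0/\det F)-\pi_e\big)\operatorname{cof}F .$$
The problem on $\mathcal O$ is
$$
\begin{aligned}
dX&=v\,dt+\textstyle\sum_kQ_k(t,X)\circ dW^k,\\
dv&=\rho_0^{-1}\operatorname{Div}\mathbb T(\nabla X,\nabla v)\,dt+\textstyle\sum_k\big(f_k+G_k(X,\rho_0/J,v)\big)dB^k,\\
0&=\mathbb T(\nabla X,\nabla v)N\ \text{ on }\Gamma,\qquad (X,v)(0)=(X_0,v_0).
\end{aligned}\tag{1}
$$
Here $Q_k\circ dW^k$ means $Q_k\,dW^k+\frac12(DQ_k)Q_k\,dt$. Itô's formula for $\int\rho_0\varphi(X)\,dy$ and $\int\rho_0v\cdot\varphi(X)\,dy$, with smooth $\varphi$, recovers the Eulerian equations.

We write $\|\cdot\|_{k,q}$ for the norm of $W^{k,q}(\mathcal O)$, also for $\ell^2$-valued functions. Throughout,
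$$2<p<\infty,\quad 3<q<\infty,\quad 0<\sigma\le2-\tfrac2p,\quad\sigma\ne1+\tfrac1q,\qquad \beta=1-\tfrac\sigma2,\quad s=\tfrac12-\tfrac1{2q}.$$
Thus $1/p\le\beta<1$ and $\beta\neq s$. A subscript $\beta$ on a function space indicates the time weight $|t|^{\beta p-1}$, which is an $A_p$ weight. The unweighted case is $\sigma=2-2/p$.

Call $X\in W^{2,q}(\mathcal O;\mathbb R^3)$ *admissible* if it is injective and $\det\nabla X>0$ on $\overline{\mathcal O}$. Admissible maps are bi-Lipschitz and form an open set.

A *solution on* $[0,\tau]$, for a stopping time $\tau$, is an adapted pair satisfying (1) such that, almost surely and for each finite $t\le\tau$, the map $X(t)$ is admissible and
$$X\in C([0,t];W^{2,q}),\qquad v\in C([0,t];B^\sigma_{q,p})\cap L^p_\beta(0,t;W^{2,q}).$$

### 1.2 Previous results

The best result I know for (1) is that of Del Sarto, Hieber and Zöchling [1]. They prove existence and pathwise uniqueness up to a positive stopping time, for $X_0=\mathrm{id}$, under these hypotheses:

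- $2/p+3/q<1$ and $v_0\in B^{2-2/p}_{q,p}$, so that $v_0\in C^1$, with a boundary compatibility condition;
- finitely many divergence-free fields $Q_k\in C_b^\infty$;
- $G=0$ and $f\in L^p(0,T;H^{1+2\epsilon,q}(\mathcal O;\ell^2))$ for some $\epsilon>0$.

For compressible flow with transport noise, weak solutions are known on a fixed domain [2], and locally in time for a fluid coupled to an elastic shell [3]. Without noise, local $L^p$-$L^q$ well-posedness is proved in [4]. Zajączkowski [5] and Shibata [6] proved deterministic global existence for small data that are orthogonal to the rigid motions. I know of no global result for the stochastic problem.

### 1.3 New results

We assume the following throughout.

- $Q=(Q_k)$ is progressively measurable with values in $C^4(\mathbb R^3;\ell^2)$. Its $x$-derivatives of order at most 4 have deterministic bounds on bounded sets of $(t,x)$.
- $f=(f_k)$ is progressively measurable with paths in $L^p_{\rm loc}([0,\infty);W^{1,q}(\mathcal O;\ell^2))$.
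- $G\in C^2(\mathbb R^3\times(0,\infty)\times\mathbb R^3;\ell^2)$. If $\sigma\le3/q$, then $G$ is affine in its last argument.
- The data are $\mathcal F_0$-measurable, $X_0$ is admissible, $v_0\in B^\sigma_{q,p}$, and $\rho_0\in W^{1,q}$ is positive on $\overline{\mathcal O}$.
- If $\sigma>1+1/q$, then $\mathbb T(\nabla X_0,\nabla v_0)N=0$ on $\Gamma$.

**Theorem 1 (local theory).**

(a) There is a solution on $[0,\tau]$ with $\tau>0$ almost surely and $J\le2J(0)$. If $\sigma=2-2/p$, then also $v\in H^{\theta,p}(0,\tau;H^{2-2\theta,q})$ for all $\theta\in[0,\frac12)$.

(b) Two solutions with the same data agree on their common interval of existence.

(c) Suppose $2/p+1/q\ne1$. There is a maximal solution on $[0,\tau^*)$. Almost surely on $\{\tau^*<\infty\}$,
$$\mathcal N(t):=\sup_{r\le t}\big(\|X(r)\|_{2,q}+\operatorname{Lip}X(r)^{-1}+\|v(r)\|_{B^\sigma_{q,p}}\big)+\|v\|_{L^p_\beta(0,t;W^{2,q})}\longrightarrow\infty\quad\text{as }t\uparrow\tau^* .$$

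If all $Q_k$ are divergence-free, Liouville's formula gives
$$\partial_tJ=\operatorname{cof}\nabla X:\nabla v.\tag{2}$$
For $\sigma=2-2/p$ we then have $\rho\circ X\in W^{1,p}(0,\tau;W^{1,q})$, so Theorem 1 contains the theorem of [1]. It lowers the regularity of $v_0$ from $\sigma>1+3/q$ to $\sigma>0$. It also removes the condition $2/p+3/q<1$ and the loss of $2\epsilon$ derivatives in $f$. For $\sigma<1+1/q$ no compatibility condition is needed.

For the global result, suppose that
$$Q_k(x)=a_k\times x+b_k\quad(k\le n),\qquad\text{with at least one }a_k\ne0 .$$
The constant vectors $a_k,b_k$ may have any size. Suppose the remaining fields $Q'=(Q_k)_{k>n}$ are divergence-free and satisfy $\|Q'(t)\|_{C_b^4(\mathbb R^3;\ell^2)}\le\vartheta(t)$, with $\vartheta$ deterministic.

Write $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$ for the means over $\mathcal O$ with respect to $dy$ and $\rho_0\,dy$, and put $[a]x=a\times x$. Define the mean velocity $P$ and a rigid motion $(R,m)$, starting from $(I,0)$, by
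$$P(t)=\langle v_0\rangle_0+\int_0^t\langle f\rangle_0\,dB,\qquad dR=\sum_{k\le n}[a_k]R\circ dW^k,\qquad dm=P\,dt+\sum_{k\le n}Q_k(m)\circ dW^k .$$

**Theorem 2 (global stability).** Let $Q$ be as above, $X_0=\mathrm{id}$, $G=0$ and $1<\sigma<1+1/q$. Let $\bar\rho>0$ satisfy $\pi(\bar\rho)=\pi_e$ and $\pi'(\bar\rho)>0$. For every sufficiently small $\gamma>0$ there are $\varepsilon_0,C>0$ with the following property. Suppose $\varepsilon\le\varepsilon_0$ and
$$\|\rho_0-\bar\rho\|_{1,q}+\|v_0-P(0)\|_{B^\sigma_{q,p}}\le\varepsilon\ \text{ a.s.},\qquad\|\vartheta\|_{L^2\cap L^\infty}\le\varepsilon,\qquad\mathbb E\|e^{\gamma t}f\|^p_{L^p_\beta(0,\infty;W^{1,q})}\le\varepsilon^p .$$
Then the solution exists on $[0,\tau]$, where
$$\mathbb P(\tau=\infty)\ge1-C\varepsilon^p .$$
It has the form $X=m+R(\mathrm{id}+\xi)$, is uniformly bi-Lipschitz on $[0,\tau]$, and satisfies $\|\xi\|_{2,q}\le1$ and
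$$\mathbb E\sup_{t\le\tau}\Big(\|\xi\|_{2,q}+e^{\gamma t}\|\rho\circ X-\bar\rho\|_{1,q}+e^{\gamma t}\|v-P\|_{B^\sigma_{q,p}}\Big)^p\le C\varepsilon^p .$$
On $\{\tau=\infty\}$, $\xi(t)$ converges in $W^{2,q}$ as $t\to\infty$.

Theorem 2 needs no orthogonality to rigid motions. The next statement shows that this is an effect of the noise.

**Proposition 3.** Let $Q=f=G=0$, $X_0=\mathrm{id}$ and $\int\rho_0(y-\langle y\rangle_0)\times v_0\,dy\ne0$. Then no global solution is uniformly bi-Lipschitz.

Theorem 2 also gives global solutions within the exact setting of [1]. Take $n=1$, $b_1=0$, $Q'=0$, $f=0$ and $P(0)=0$. The drop then stays in a fixed ball, so $Q_1$ may be replaced by a solenoidal field $\chi(|x|)\,a_1\times x\in C_c^\infty$.

I do not claim global existence for persistent non-rigid noise. If such noise has constant amplitude $\vartheta\le\varepsilon$, Theorem 2 gives existence up to time $\varepsilon^2/\vartheta^2$ with probability at least $1-C\varepsilon^p$.

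**Ideas taken from elsewhere.** The stochastic Lagrangian map is from [1]. Stabilisation by skew-symmetric Stratonovich noise goes back to Arnold, Crauel and Wihstutz [7]. Lemma 5 adapts Rychkov's extension operator [8]. Proposition 7 uses the known device of solving the stochastic part with a reference operator (see [9]). The density–velocity cross term in Section 6 is classical in compressible flow.

## 2. Quoted results

Let $\mathbb M_T=W^{1,p}_\beta(0,T;L^q)\cap L^p_\beta(0,T;W^{2,q})$, and let $\mathbb F=F^s_{p,q,\beta}(\mathbb R;L^q(\Gamma))$ be the weighted Triebel–Lizorkin space. The space $\mathbb M_T$ embeds into $C_b([0,T];B^\sigma_{q,p})$, $C((0,T];B^{2-2/p}_{q,p})$ and $H^{\theta,p}_\beta(0,T;H^{2-2\theta,q})$ for $0\le\theta\le1$ [10].

**(D) Deterministic maximal regularity** ([10, Theorem 6.3.2], extending [11]). Let $F,\rho_0\in W^{1,q}$, with $\det F>0$ and $\rho_0>0$ on $\overline{\mathcal O}$. Let $T=1$ and $\omega=0$, or let $T=\infty$ and $\omega$ be large. The problem
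$$\partial_tw+\omega w-\rho_0^{-1}\operatorname{Div}\mathbb S_F(\nabla w)=g,\qquad\mathbb S_F(\nabla w)N=h,\qquad w(0)=w_0$$
has a unique solution in $\mathbb M_T$, depending boundedly on
$$g\in L^p_\beta(0,T;L^q),\qquad h\in\mathbb F\cap L^p_\beta(\mathbb R;W^{1-1/q,q}(\Gamma)),\qquad w_0\in B^\sigma_{q,p}.$$
If $\beta<s$, one requires $\mathbb S_F(\nabla w_0)N=h(0)$.

The cited theorem applies because the leading coefficients are continuous, the first-order ones lie in $L^q$, and the boundary ones lie in $W^{1-1/q,q}(\Gamma)$. Normal ellipticity and the Lopatinskii–Shapiro condition follow, by integration by parts in the half-space problem, from
$$\mathbb S_F(M):\overline M\ge c\det F\,|\operatorname{sym}(MF^{-1})|^2 .\tag{3}$$
By a Neumann series, the solution depends continuously on $(F,\rho_0)$.

**(S) Stochastic maximal regularity** [12, 13]. Let $1/p\le\beta<1/2$, and let $dU+(1-\Delta)U\,dt=\phi\,d\mathsf W$ on $\mathbb R^3$ with $U(0)=0$. For $0\le\theta<1/2$, the $p$-th moments of $U$ in $H^{\theta,p}_\beta(0,\infty;H^{2-2\theta,q})$ and in $C_b([0,\infty);B^{2-2\beta}_{q,p})$ are at most $C\,\mathbb E\|\phi\|^p_{L^p_\beta(0,\infty;W^{1,q})}$. Also $U\in C((0,\infty);B^{2-2/p}_{q,p})$.

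**(H) Function spaces.**

1. By [14, Proposition 2.3], the norm of $\mathbb F$ is equivalent to the $L^p_\beta$ norm of $\|g\|_{L^q(\Gamma)}+\|(2^{js}\delta_jg)_{j\ge0}\|_{\ell^q}$, where
$$\delta_jg(t)=2^j\int_{|h|<2^{-j}}\|g(t)-g(t-h)\|_{L^q(\Gamma)}\,dh .$$
2. If $Y$ is a UMD space of cotype $q$, then $H^{\theta,p}_\beta(\mathbb R;Y)\hookrightarrow F^\theta_{p,q,\beta}(\mathbb R;Y)$ [15].
3. For UMD $Y$ and $0<\theta<1$, extension by zero is bounded on $H^{\theta,p}_\beta(0,\infty;Y)$ if $\theta<\beta$. If $\theta>\beta$, it is bounded on the functions vanishing at $0$ [15, 16].

We also use the weighted Fefferman–Stein inequality for the maximal operator $\mathcal M$, and the weighted bound for the Hilbert transform.

## 3. Causal norms and the Lamé system

Stopping arguments need norms that depend only on the past. Functions are extended by zero to $t<0$ unless we say otherwise. Put
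$$\mathcal DH(t)=\Big\|\Big(2^{js}\,2^j\int_0^{2^{-j}}\|H(t)-H(t-h)\|_{L^q(\Gamma)}\,dh\Big)_{j\ge0}\Big\|_{\ell^q},\qquad\|H\|_{\mathcal G_t}=\big\|\,\|H\|_{1,q}+\mathcal DH\big\|_{L^p_\beta(0,t)},$$
$$\|w\|_{\mathcal E_t}=\sup_{0\le r\le t}\|w(r)\|_{B^\sigma_{q,p}}+\|w\|_{L^p_\beta(0,t;W^{2,q})}+\|\nabla w\|_{\mathcal G_t}.$$

**Lemma 4 (trace without loss).** Let $s<\theta<1/2$. Then $w\mapsto\nabla w|_\Gamma$ is bounded from $L^p_\beta(\mathbb R;W^{2,q})\cap H^{\theta,p}_\beta(\mathbb R;H^{2-2\theta,q})$ to $\mathbb F$. In particular, the norm of $w$ in this space controls $\|\mathcal D\nabla w\|_{L^p_\beta}$.

*Proof.* Since $2-2s=1+1/q$, the trace theorem and real interpolation give, for $s<\theta\le1$,
$$\|\nabla w\|_{L^q(\Gamma)}\le C\|w\|_{B^{1+1/q}_{q,1}}\le C\|w\|_{2,q}^{1-s/\theta}\|w\|_{H^{2-2\theta,q}}^{s/\theta}.\tag{4}$$
Apply this to the Littlewood–Paley blocks $S_jw$ in time:
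$$2^{js}\|\nabla S_jw\|_{L^q(\Gamma)}\le C\|S_jw\|_{2,q}^{1-s/\theta}\big(2^{j\theta}\|S_jw\|_{H^{2-2\theta,q}}\big)^{s/\theta}.$$
Now use Hölder's inequality in $L^p_\beta(\ell^q)$, followed by (H2) with smoothness $0$ and $\theta$. The last assertion follows from (H1). ∎

**Lemma 5 (adapted extension).** Let $0<\tau\le\infty$ and $\|H\|_{\mathcal G_\tau}<\infty$. There is a function $\mathcal R_\tau H$, equal to $H$ on $(-\infty,\tau)$, such that
$$\|\mathcal R_\tau H\|_{\mathcal G_\infty}+\|\mathcal R_\tau H\|_{\mathbb F}\le C\|H\|_{\mathcal G_\tau},$$
with $C$ independent of $\tau$. If $H$ is progressively measurable and $\tau$ is a stopping time, then $\mathcal R_\tau H$ is progressively measurable.

*Proof.* Take $\chi\in C_c^\infty(0,1)$ with integral 1. Set $\chi_j=2^j\chi(2^j\cdot)$ for $j\ge0$ and $\chi_{-1}=0$. Define
$$\mathcal R_\tau H=\sum_{j\ge0}H_j,\qquad H_j=(\chi_j+\chi_{j-1})*g_j,\qquad g_j=1_{(-\infty,\tau)}\cdot\big((\chi_j-\chi_{j-1})*H\big).$$
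All kernels are supported in $(0,\infty)$, which gives the measurability claim. For $t<\tau$ the partial sums equal $\chi_j*\chi_j*H(t)$, so they converge to $H(t)$ almost everywhere.

The kernel of $H\mapsto H_j$ is bounded by $C2^j$ and supported in $\{r<\tau,\ 0<t-r<2^{2-j}\}$. Hence, for $t>\tau$,
$$\|\mathcal R_\tau H(t)\|_{1,q}\le C\int_0^\tau\frac{\|H(r)\|_{1,q}}{t-r}\,dr .$$
The Hilbert transform bound now controls the norm in $L^p_\beta(W^{1,q})$.

Let $b_j=\|g_j\|_{L^q(\Gamma)}$. For $j\ge1$ the kernel $\chi_j-\chi_{j-1}$ has mean zero, so $\|(2^{js}b_j)_{j\ge1}\|_{\ell^q}\le C1_{(0,\tau)}\mathcal DH$. Also $b_0\le C\mathcal M(1_{(0,\tau)}\|H\|_{1,q})$. The mean value theorem for $k\ge j$, and the triangle inequality for $k<j$, give
$$\delta_kH_j\le C\min(1,2^{j-k})\,\mathcal M\mathcal Mb_j .$$
Since $0<s<1$, the proof is finished by Young's inequality for sequences, the Fefferman–Stein inequality and (H1). ∎

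Fix $\alpha\in(s,\frac12)$, $\nu\ge0$ and $\beta'\in[\frac1p,\frac12)$ with
$$\alpha+\beta-1<\nu<\beta s,\qquad\beta/2<\beta'\le\beta .$$
This is possible because $\beta s-(s+\beta-1)=(1-s)(1-\beta)>0$. If $\beta<1/2$, we take $\nu=0$ and $\beta'=\beta$. Put
$$\|a\|_{\mathcal C_t}=\sup_{r\le t}\|a(r)\|+\sup_{0\le r'<r\le t}r^\nu\frac{\|a(r)-a(r')\|}{(r-r')^\alpha}.$$
The spatial norm is that of $W^{2,q}$ for displacements and that of $W^{1,q}$ for coefficients. Since $W^{1,q}$ is an algebra, composition with a smooth function is Lipschitz on $\mathcal C_t$-bounded sets whose values stay in a compact subset of its domain.

Below, $c$ denotes positive constants, including exponents.

**Lemma 6.**

(a) For $t\le1$, and for any extension of $v$ to negative times,
$$\|a\nabla v\|_{\mathcal G_t}\le C\|a\|_{\mathcal C_t}\|v\|_{\mathcal E_t}\quad\text{and}\quad\|a\|_{\mathcal G_t}\le Ct^c\|a\|_{\mathcal C_t}\qquad\text{if }a(0)=0,$$
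$$\|v\|_{L^p_{\beta'}(0,t;W^{1,q})}\le Ct^c\|v\|_{\mathcal E_t},\qquad\Big\|\int_0^\cdot g\Big\|_{\mathcal C_t}\le Ct^c\|g\|_{L^p_\beta(0,t)}.$$

(b) If $\beta<1/2$, then for all $t\le\infty$ and $\gamma>0$,
$$\|aH\|_{\mathcal G_t}\le C\|a\|_{\mathcal C_t}\|H\|_{\mathcal G_t},\qquad\Big\|\int_0^\cdot e^{-\gamma r}g\,dr\Big\|_{\mathcal C_t}\le C_\gamma\|g\|_{L^p_\beta(0,t)}.$$

(c) Fix $l>p$ with $\alpha+1/l<1/2$. For stopping times $\tau$, with $\tau\le1$ if $\nu>0$,
$$\mathbb E\Big\|\int_0^\cdot\phi\,dW\Big\|_{\mathcal C_\tau}^p\le C\,\mathbb E\|\phi\|^p_{(L^2\cap L^l)(0,\tau;W^{2,q})}.$$

*Proof.* Extend $a$ by $a(0)$, which does not change the products in question. Write
$$(aH)(t)-(aH)(t-h)=a(t-h)\big(H(t)-H(t-h)\big)+\big(a(t)-a(t-h)\big)H(t).$$
Since $\alpha>s$, this gives
$$\mathcal D(aH)(t)\le C\|a\|_{\mathcal C_t}\big(\mathcal DH(t)+t^{-\nu}\|H(t)\|_{L^q(\Gamma)}\big).$$
This proves the product bound in (b). With $H\equiv1$ it proves the bound on $\|a\|_{\mathcal G_t}$.

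For $0<\theta<1$ and $b<\beta\theta$, Hölder's inequality gives
$$\big\|r^{-b}\|v\|_q^\theta\|v\|_{2,q}^{1-\theta}\big\|_{L^p_\beta(0,t)}\le Ct^{\beta\theta-b}\|v\|_{\mathcal E_t}.$$
Taking $(\theta,b)=(s,\nu)$ and using the case $\theta=1$ of (4) proves the product bound in (a). Taking $(\theta,b)=(\frac12,\beta-\beta')$ proves the $L^p_{\beta'}$ bound.

Hölder's inequality also gives
$$\Big\|\int_{r'}^rg\Big\|\le Cr^{1/p-\beta}(r-r')^{1-1/p}\|g\|_{L^p_\beta(r',r)}.\tag{5}$$
Since $\alpha<1-1/p$ and $\nu+1-\beta-\alpha>0$, this proves the integral bound in (a). In (b), use (5) for $r-r'\le1$ and $\|e^{-\gamma r}g\|_{L^1}\le C_\gamma\|g\|_{L^p_\beta}$ otherwise.

For (c), let $Y=\int1_{(0,\tau)}\phi\,dW$. The Burkholder inequality in $W^{2,q}$ bounds $\mathbb E\sup\|Y\|^l$ and gives
$$\mathbb E\|Y(r)-Y(r')\|^l\le C(r-r')^{l/2-1}\,\mathbb E\int_{r'}^r1_{(0,\tau)}\|\phi\|^l .$$
Choose $\theta\in(\alpha+1/l,1/2)$. Apply $W^{\theta,l}\hookrightarrow C^{\theta-1/l}$ on the intervals $(j,j+2)$ and sum over $j$. This proves (c) with $l$ in place of $p$, for every stopping time. Lenglart's inequality then lowers the exponent to $p$. ∎

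The proof also shows that, for these integrals, the quotient in the $\mathcal C_t$ norm tends to zero locally uniformly as $r-r'\to0$. We always restrict displacements to the closed subspace with this property. On it, $t\mapsto\|\cdot\|_{\mathcal C_t}$ is continuous.

To *stop the data at* $\tau$ means to multiply all interior forcing terms by $1_{(0,\tau)}$ and to replace the boundary term $H$ by $\mathcal R_\tau H$.

**Proposition 7.** Let $T,\omega$ be as in (D), with $\beta<1/2$ if $T=\infty$. Let $F,\rho_0$ be $\mathcal F_0$-measurable, with deterministic bounds on $\|F^{\pm1}\|_{1,q}$, $\|\rho_0^{\pm1}\|_{1,q}$ and the constant in (D). Assume $w_0=0$ if $\beta<s$. For adapted data of finite norm, the problem
$$dw+\big(\omega w-\rho_0^{-1}\operatorname{Div}\mathbb S_F(\nabla w)\big)dt=g\,dt+\phi\,d\mathsf W,\qquad(\mathbb S_F(\nabla w)+H)N=0,\qquad w(0)=w_0$$
has a unique adapted solution. For every stopping time $\tau\le T$,
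$$\mathbb E\|w\|_{\mathcal E_\tau}^p\le C\,\mathbb E\Big(\|w_0\|_{B^\sigma_{q,p}}+\|g\|_{L^p_\beta(0,\tau;L^q)}+\|\phi\|_{L^p_{\beta'}(0,\tau;W^{1,q})}+\|H\|_{\mathcal G_\tau}\Big)^p.\tag{6}$$

*Proof.* Uniqueness on any time interval follows from the $L^2$ energy identity for the difference of two solutions.

Extend $\phi$ to $\mathbb R^3$ and let $U$ be given by (S) with weight $\beta'$. By (H3) and Lemma 4, with $\theta\in(s,\frac12)\setminus\{\beta'\}$, the process $U$ satisfies (6) for $\tau=T$. When $\beta'<\beta$, we use here that the norms with weight $\beta'$ are the stronger ones on $(0,1)$.

Now solve for $w-U$ pathwise by (D), with boundary datum $-\mathcal R_T(H+\mathbb S_F(\nabla U))N$. By Lemma 5 this datum lies in the required space. It vanishes for $t<0$, so it is compatible with $w_0=0$ when $\beta<s$. The solution operator is continuous and causal, so $w$ is adapted.

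Next, (H3) and Lemma 4 give $\|w-U\|_{\mathcal E_T}\le C\|w-U\|_{\mathbb M_T}$, where we choose $\theta<\beta$ if $\beta>s$. This proves (6) for $\tau=T$. For general $\tau$, stop the data at $\tau$ and use uniqueness. ∎

## 4. Iteration with decreasing stopping times

Let $T\le\infty$, and let $\mathcal Z$ be a linear space of adapted processes with path seminorms $\|z\|_t$, $t\le T$. Assume that $t\mapsto\|z\|_t$ is adapted, continuous and nondecreasing, and that $\mathbb E\|z\|_T^p<\infty$.

**Lemma 8.** Suppose $\Phi(z,\tau)\in\mathcal Z$ is defined for all $z\in\mathcal Z$ and stopping times $0<\tau\le T$ with $\|z\|_\tau\le\delta$. Suppose that $\|\Phi(z,\tau)\|_0\le\delta/2$ and
$$\mathbb E\|\Phi(z,\tau)-\Phi(z',\tau')\|^p_{\tau\wedge\tau'}\le L^p\,\mathbb E\|z-z'\|^p_{\tau\wedge\tau'},\qquad L\le\tfrac12 .\tag{7}$$
Set $z_0=0$, $\tau_0=T$, and
$$z_{j+1}=\Phi(z_j,\tau_j),\qquad\tau_{j+1}=\tau_j\wedge\inf\{t:\|z_{j+1}\|_t\ge\delta\}.$$
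Then $\tau=\inf_j\tau_j>0$ almost surely, and $(z_j)$ is Cauchy for $\|\cdot\|_\tau$, almost surely and in $p$-th mean. Moreover
$$\mathbb E\sup_j\|z_j\|_\tau^p\le2^p\,\mathbb E\|z_1\|_T^p,\qquad\mathbb P(\tau<T)\le(2/\delta)^p\,\mathbb E\|z_1\|_T^p .$$

*Proof.* Let $d_j=\|z_{j+1}-z_j\|_{\tau_j}$ and $S=\sum_jd_j$. By (7), $\mathbb Ed_j^p\le2^{-p}\mathbb Ed_{j-1}^p$. Hence $\mathbb ES^p\le2^p\mathbb Ed_0^p$, which gives the Cauchy property and the first bound. On $\{S<\delta\}$, induction gives $\tau_j=T$ for all $j$, which proves the second bound.

Fix a sample point with $S<\infty$. Choose $i$ with $\sum_{j\ge i}d_j<\delta/4$, and then $t_0\in(0,\tau_i]$ with $\|z_i\|_{t_0}<3\delta/4$. If $j\ge i$ and $\tau_j\ge t_0$, then
$$\|z_{j+1}\|_{t_0}\le\|z_i\|_{t_0}+d_i+\dots+d_j<\delta .$$
Thus $\tau_{j+1}\ge t_0$, and by induction $\tau\ge t_0$. ∎

## 5. Proof of Theorem 1

### (a) Existence

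Put $F_0=\nabla X_0$. By (D) there is an $\mathcal F_0$-measurable $v_*\in\mathbb M_1$ with
$$\rho_0\partial_tv_*=\operatorname{Div}\mathbb T(F_0,\nabla v_*),\qquad\mathbb T(F_0,\nabla v_*)N=0,\qquad v_*(0)=v_0 .$$
Extend $v_*$ *evenly* to negative times. Then $\|v_*\|_{\mathcal E_1}<\infty$ by Lemma 4.

We work separately on the sets of a countable $\mathcal F_0$-measurable partition. We may therefore assume deterministic bounds for $\|v_*\|_{\mathcal E_1}$, $\|X_0\|_{2,q}$, $\operatorname{Lip}X_0^{-1}$ and the quantities in Proposition 7. After stopping $f$ at a positive time, we may assume $\|f\|_{L^p(0,1;W^{1,q})}\le1$.

Write $X=X_0+\xi$ and $v=v_*+w$. For $z=(\xi,w)$ vanishing at $t=0$, put
$$\|z\|_t=K\|\xi\|_{\mathcal C_t}+\|w\|_{\mathcal E_t},\qquad t\le T\le1,\quad K\ge1 .$$
If $\|z\|_\tau\le\delta$ and $\delta$ is small, then $X$ is admissible and $J\le2J(0)$ on $[0,\tau]$. Define
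$$H=\mathbb T(F_0+\nabla\xi,\nabla v)-\mathbb T(F_0,\nabla v)=\mathsf a\nabla v+\mathsf b .$$
The coefficients $\mathsf a,\mathsf b$ are smooth functions of $(F_0,\rho_0,\nabla\xi)$ that vanish when $\nabla\xi=0$.

Let $\Phi(z,\tau)=(\xi',w')$ solve, with zero initial values and with the data stopped at $\tau$,
$$
\begin{aligned}
d\xi'&=v\,dt+Q(t,X)\,dW+\tfrac12\textstyle\sum_k(DQ_k\,Q_k)(t,X)\,dt,\\
dw'&=\rho_0^{-1}\operatorname{Div}\big(\mathbb S_{F_0}(\nabla w')+H\big)dt+\big(f+G(X,\rho_0/J,v)\big)dB,\\
0&=\big(\mathbb S_{F_0}(\nabla w')+H\big)N .
\end{aligned}
$$

Take two inputs $z_1,z_2$, write $\Delta$ for differences, and let $t$ be at most both stopping times. Lemma 6(a) gives
$$\|\Delta H\|_{\mathcal G_t}\le C\big(\delta\|\Delta w\|_{\mathcal E_t}+\|\Delta\xi\|_{\mathcal C_t}\big).$$
This also controls $\operatorname{Div}\Delta H$ in $L^p_\beta(0,t;L^q)$.

The chain rule gives
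$$\|\Delta G\|_{1,q}\le C\|\Delta w\|_{1,q}+C(1+\|v_2\|_{1,q})\big(\|\Delta\xi\|_{2,q}+\|\Delta w\|_{B^\sigma_{q,p}}\big).$$
Here we use $B^\sigma_{q,p}\hookrightarrow L^\infty$ if $\sigma>3/q$, and the affine structure of $G$ otherwise. By Lemma 6(a), $\|\Delta G\|_{L^p_{\beta'}(0,t;W^{1,q})}\le CT^c\|\Delta z\|_t$.

Both $Q$ and $\sum_kDQ_k\,Q_k$ are $C^3$ in $x$, so composition with them is Lipschitz on bounded subsets of $W^{2,q}$. By Lemma 6(a) and (c), the $\mathcal C$-norm of $\Delta\xi'$ is at most $CT^c\|\Delta z\|$ in $p$-th mean.

The same estimates for a single input show that $\Phi(z,\tau)\in\mathcal Z$. With (6), they give (7) with
$$L=C(\delta+K^{-1}+KT^c).$$
Choose $\delta$ small, $K$ large, and then $T$ small, and apply Lemma 8. The estimates above allow passage to the limit in the equations, and the limit solves (1) on $[0,\tau]$.

By the proof of Proposition 7, $v$ equals on $[0,\tau]$ the sum of a process as in (S) and an element of $\mathbb M_1$. This gives the stated time regularity.

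### (b) Uniqueness

Let $(X_i,v_i)$, $i=1,2$, be solutions on $[0,\tau]$. By localisation, assume deterministic bounds for $\tau$, $\rho_0^{\pm1}$, $1/J_i$ and the norms in the definition of a solution. Put $x=X_1-X_2$, $w=v_1-v_2$ and $F=\nabla X_1$. Since $\|w\|_{1,q}^2\le C\|w\|_q\|w\|_{2,q}$, the integral $\int_0^\tau\|w\|_{1,2}^2$ is bounded.

We have
$$F^\top\operatorname{sym}(\nabla wF^{-1})F=\operatorname{sym}\nabla(F^\top w)+O(|\nabla F||w|).$$
Because $q>3$, we also have $\||\nabla F||w|\|_2\le\epsilon\|w\|_{1,2}+C_\epsilon\|w\|_2$ for every $\epsilon>0$. Korn's inequality for $F^\top w$ and (3) therefore give
$$\int\mathbb S_F(\nabla w):\nabla w\ge c\|w\|_{1,2}^2-C\|w\|_2^2 .$$
The difference of the two stresses is $\mathbb S_F(\nabla w)+O((1+|\nabla v_2|)|\nabla x|)$. With $\ell=1+\|v_2\|_{2,q}^2$, Itô's formula yields
$$d\|\sqrt{\rho_0}\,w\|_2^2+c\|w\|_{1,2}^2\,dt\le C\big(\|w\|_2^2+\ell\|x\|_{1,2}^2\big)dt+d(\text{local martingale}).\tag{8}$$

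Fix $a\in(\max(0,2\beta-1),1)$. Hölder's inequality gives $\int_0^\tau t^a\ell\,dt\le C$.

Suppose the solutions agree up to $t_0\wedge\tau$ for a deterministic $t_0\ge0$. For $h\le1$ put $\tau_h=(t_0+h)\wedge\tau$ and $Y(h)=\mathbb E\int_0^{\tau_h}\|w\|_{1,2}^2$. The coefficients of the flow equation are Lipschitz in $W^{1,2}$ on bounded subsets of $W^{2,q}$. The Burkholder and Gronwall inequalities therefore give
$$\mathbb E\sup_{t\le\tau_h}\|x\|_{1,2}^2\le ChY(h).$$
Summing over the intervals $2^{-j-1}h<t-t_0\le2^{-j}h$, we obtain
$$\mathbb E\int_0^{\tau_h}\ell\|x\|_{1,2}^2\le C\sum_{j\ge0}(2^{-j}h)^{1-a}Y(h)\le Ch^{1-a}Y(h).$$
Now (8) and Gronwall's lemma give $Y(h)\le Ch^{1-a}Y(h)$. So $Y(h)=0$ for some $h>0$ independent of $t_0$. Iterating in $t_0$ proves (b).

### (c) Maximal solution

By (b), the stopping times that carry a solution are closed under pairwise maxima. Their essential supremum $\tau^*$ is therefore the limit of an increasing sequence of them, and the solutions glue on $[0,\tau^*)$. For $M\in\mathbb N$ put
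$$\tau_M=M\wedge\tau^*\wedge\inf\{t<\tau^*:\mathcal N(t)>M\}.$$

We work on $\{\tau_M>0\}$. The flow equation shows that $X$ has a limit in $W^{2,q}$ at $\tau_M$. This limit is admissible because $\operatorname{Lip}X^{-1}\le M$.

The coefficient $1_{(0,\tau_M)}(f+G)$ has paths in $L^p_{\beta'}(W^{1,q})$, by the interpolation in Lemma 6. Let $U$ be the corresponding process in (S). The equation gives $v-U\in\mathbb M_{\tau_M}$, and so $v\in C((0,\tau_M];B^{2-2/p}_{q,p})$. If $2-2/p>1+1/q$, the boundary condition holds at $\tau_M$ by continuity.

We can therefore restart at $\tau_M$, using (a) with $\sigma=2-2/p$. Hence $\tau_M<\tau^*$ almost surely, for every $M$. If $\tau^*<\infty$ and $\mathcal N$ were bounded, we would have $\tau_M=\tau^*$ for large $M$. This proves (c). ∎

## 6. Linear stabilisation by noise

In this section and the next, $s<\beta<1/2$. After rescaling the density and the coefficients, we may assume $\bar\rho=1$. Put $c_0=\pi'(1)$ and
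$$\mathbb L(\eta,w)=\mathbb S(\nabla w)+c_0\eta I,\qquad\|\eta\|_{\mathcal H_t}=\|\eta(0)\|_{1,q}+\|\eta\|_{W^{1,p}_\beta(0,t;W^{1,q})}.$$
Uniformly in $t$,
$$\|\eta\|_{\mathcal C_t}+\|\eta\|_{\mathcal G_t}\le C\|\eta\|_{\mathcal H_t}.\tag{9}$$
The first bound follows from (5) on intervals of length at most one. The second follows from $\beta>s$ and the estimate, for $r<t$,
$$\mathcal D\eta(r)\le C\mathcal M(1_{(0,t)}\|\partial_t\eta\|_{1,q})(r)+C1_{\{r<1\}}r^{-s}\|\eta(0)\|_{1,q}.$$

Let $A_1(t),\dots,A_n(t)$ be progressively measurable skew matrices such that $\sum_k|A_k|^2$ is a positive constant. For $\kappa\in[0,1]$ consider
$$
\begin{aligned}
\partial_t\eta&=\operatorname{div}w+h,\\
dw&=\Big(\operatorname{Div}\mathbb L(\eta,w)-(1-\kappa)w-\kappa\langle w\rangle+\tfrac{\kappa^2}2\sum_kA_k^2w+g\Big)dt-\kappa\sum_kA_kw\,dW^k+\phi\,d\mathsf W,\\
0&=(\mathbb L(\eta,w)+H)N,\qquad(\eta,w)(0)=(\eta_0,w_0).
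\end{aligned}\tag{$\mathrm L_\kappa$}
$$

**Proposition 9.** For adapted data of finite norm, $(\mathrm L_1)$ has a unique adapted solution. For every stopping time $\tau\le\infty$, the quantity $\mathbb E(\|\eta\|_{\mathcal H_\tau}+\|w\|_{\mathcal E_\tau})^p$ is at most the right side of (6) plus
$$C\,\mathbb E\big(\|\eta_0\|_{1,q}+\|h\|_{L^p_\beta(0,\tau;W^{1,q})}\big)^p .$$

*Proof.* **Step 1: the damped operator.** On $W^{1,q}\times L^q$ define
$$\mathcal A(\eta,w)=\big(-\operatorname{div}w,\ w-\operatorname{Div}\mathbb L(\eta,w)\big),\qquad D(\mathcal A)=\{(\eta,w)\in W^{1,q}\times W^{2,q}:\mathbb L(\eta,w)N=0\}.$$
We claim that $\mathcal A$ has maximal $L^p_\beta$-regularity on $(0,\infty)$.

Let $\operatorname{Re}z\ge0$. The system $z+\mathcal A$ is properly elliptic in the Douglis–Nirenberg sense, with weights $(1,2)$ for the unknowns and $(-1,0)$ for the equations. Indeed, its principal determinant at frequency $k$ is
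$$\mu^2|k|^6\big((2\mu+\lambda)z+c_0\big)\ne0 .$$
For a decaying solution of the homogeneous principal half-space problem, integration by parts gives
$$\int\mathbb S(\nabla w):\overline{\nabla w}+c_0\bar z\int|\eta|^2=0 .$$
Thus $\operatorname{sym}\nabla w=0$, and decay forces $w=0$. Then $\nabla\eta=0$, so $\eta=0$. This is the complementing condition. The Agmon–Douglis–Nirenberg estimate [17, Theorem 10.5] gives
$$\|\eta\|_{1,q}+\|w\|_{2,q}\le C_z\big(\|(z+\mathcal A)(\eta,w)\|_{W^{1,q}\times L^q}+\|\eta\|_q+\|w\|_q\big).$$

On $\mathcal O$ the same energy identity holds with the extra term $(z+1)\|w\|_2^2$. With the boundary condition, it shows that $z+\mathcal A$ is injective. By compactness, $z+\mathcal A$ is bounded below. The estimate also shows that $\mathcal A$ is closed. It is densely defined, because every $\eta$ occurs in some element of $D(\mathcal A)$, and $w$ may then be changed by any test function.

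On a short interval $(0,t_0)$ we solve $(\partial_t+\mathcal A)(\eta,w)=(h,g)$ with zero initial value as follows. Substitute $\eta=\int_0^t(\operatorname{div}w+h)$, and apply Proposition 7 with forcing $g-w+c_0\nabla\eta$ and $H=c_0\eta I$. By Lemma 6(a), the resulting map on $w$ has Lipschitz constant $Ct_0^c$. So $\mathcal A$ has maximal $L^p_\beta$-regularity on $(0,t_0)$ for small $t_0$. Shifting the data by $t_0/2$ gives unweighted maximal regularity on $(0,t_0/2)$.

We now use two standard facts ([18], [10, Section 3.5]). First, maximal regularity on a finite interval implies that $-\mathcal A$ generates an analytic semigroup. Second, if in addition $z+\mathcal A$ is invertible for all $\operatorname{Re}z\ge0$, then maximal $L^p_\beta$-regularity holds on $(0,\infty)$.

By the first fact, $z+\mathcal A$ is invertible for large real $z$. It is bounded below for all $\operatorname{Re}z\ge0$, so this half-plane contains no boundary point of the spectrum of $-\mathcal A$. By connectedness it contains no spectrum. The claim follows.

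**Step 2: the case $\kappa=0$, $\tau=\infty$.** Let $w_1$ be given by Proposition 7 with $T=\infty$, $F=I$, $\rho_0=1$ and data $(w_0,g,\phi,H+c_0e^{-t}\eta_0I)$. By Step 1, solve pathwise, with zero initial value,
$$(\partial_t+\mathcal A)(\eta_2,w_2)=\big(h+\operatorname{div}w_1+e^{-t}\eta_0,\ (\omega-1)w_1+c_0e^{-t}\nabla\eta_0\big).$$
Then $(e^{-t}\eta_0+\eta_2,\ w_1+w_2)$ solves $(\mathrm L_0)$. It satisfies the claimed estimate by (6), (9) and Lemma 4.

**Step 3: a Lyapunov functional.** Let $(\eta,w)$ solve $(\mathrm L_\kappa)$ with $h=0$, $H=0$ and zero initial value. Put $\zeta=\|g\|_2+\|\phi\|_2$. We prove that, uniformly in $\kappa$,
$$\mathbb E\|w(t)\|_2^p\le C\int_0^te^{-c(t-r)}\,\mathbb E\zeta(r)^p\,dr .\tag{10}$$

For a real Itô process, "drift" denotes its $dt$ coefficient and "noise" denotes the $\ell^2$ norm of its $d\mathsf W$ coefficient. Put
$$E=\tfrac12\big(\|w\|_2^2+c_0\|\eta\|_2^2\big),\qquad D=\|\operatorname{sym}\nabla w\|_2^2+|\langle w\rangle|^2+(1-\kappa)\|w\|_2^2,\qquad\mathfrak r=\zeta\sqrt E+\zeta^2 .$$
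Since the $A_k$ are skew, Itô's formula gives
$$\operatorname{drift}E\le-cD+C\mathfrak r,\qquad\operatorname{noise}E\le C\zeta\sqrt E.\tag{11}$$
For $\kappa=1$, the dissipation $D$ controls neither rigid rotations nor the density. We add one corrector for each.

*Rotations.* Fix $\chi\in C_c^\infty(\mathcal O)$ with integral 1. Let $Z=\int\chi\nabla w\,dy$, with symmetric part $Z^s$ and skew part $Z^a$. Then $|Z|\le C\sqrt E$ and $|Z^s|\le C\sqrt D$. Korn's inequality and $\kappa^2+1-\kappa\ge\frac34$ give
$$\|w\|_{1,2}^2\le C(D+|Z^a|^2)\le C(D+\kappa^2|Z^a|^2).\tag{12}$$
Moving all derivatives onto $\chi$, we find
$$dZ=O(\sqrt E+\zeta)\,dt-\kappa\sum_kA_kZ\,dW^k+O(\zeta)\,d\mathsf W .$$
The noise turns rotation into strain. Indeed, $[a][b]=b\,a^\top-(a\cdot b)I$, so
$$|\operatorname{sym}([a][b])|^2=\tfrac12|a|^2|b|^2+\tfrac32(a\cdot b)^2 .$$
Hence $\sum_k|\operatorname{sym}(A_kZ)|^2\ge c|Z^a|^2-CD$. Itô's formula and (12) now give
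$$\operatorname{drift}|Z^s|^2\ge\kappa^2\sum_k|\operatorname{sym}(A_kZ)|^2-C(\sqrt{DE}+\mathfrak r)\ge c\|w\|_{1,2}^2-C(D+\sqrt{DE}+\mathfrak r).\tag{13}$$

*Density.* Let $\mathcal B\eta$ be the gradient of the Newtonian potential of $1_{\mathcal O}\eta$, normalised so that $\operatorname{div}\mathcal B\eta=\eta$. The operator $\mathcal B$ is bounded from $L^2(\mathcal O)$ to $W^{1,2}(\mathcal O)$. Since $\mathbb LN=0$,
$$\int\operatorname{Div}\mathbb L\cdot\mathcal B\eta=-c_0\|\eta\|_2^2-\int\mathbb S(\nabla w):\nabla\mathcal B\eta .$$
Together with $\partial_t\eta=\operatorname{div}w$, this gives
$$\operatorname{drift}\int w\cdot\mathcal B\eta\le-\tfrac{c_0}2\|\eta\|_2^2+C\big(\|w\|_{1,2}^2+\zeta^2\big).\tag{14}$$

*Combination.* Put $\Lambda=-|Z^s|^2+\epsilon_1\int w\cdot\mathcal B\eta$. For a small fixed $\epsilon_1>0$, (13), (14) and Young's inequality give
$$|\Lambda|\le CE,\qquad\operatorname{drift}\Lambda\le-c_1E+C(D+\zeta^2),\qquad\operatorname{noise}\Lambda\le C(E+\zeta\sqrt E).$$
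For small $\epsilon>0$, the quadratic form $V=E+\epsilon\Lambda$ lies between $E/2$ and $2E$. By (11),
$$\operatorname{drift}V\le-\epsilon c_1E+C\mathfrak r,\qquad\operatorname{noise}V\le C(\epsilon E+\zeta\sqrt E).$$
The function $V^{p/2}$ is $C^2$ on $L^2\times L^2$, and
$$\operatorname{drift}V^{p/2}\le\tfrac p2V^{p/2-1}\big(-\epsilon c_1E+C\epsilon^2E+C\mathfrak r\big).$$
The gain is of order $\epsilon$, while the Itô correction is of order $\epsilon^2$. For a small fixed $\epsilon$, Young's inequality gives $\operatorname{drift}V^{p/2}\le-cV^{p/2}+C\zeta^p$. Multiply by $e^{ct}$, localise and take expectations to obtain (10).

**Step 4: continuation in $\kappa$.** Let $(\eta,w)$ be a solution of $(\mathrm L_\kappa)$ of finite norm, with general data. Let $(\eta^0,w^0)$ solve $(\mathrm L_0)$ with the same data. Their difference satisfies the hypotheses of Step 3 with $\zeta\le C\|w^0\|_2$. Integrating (10) against the weight gives
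$$\mathbb E\|w\|^p_{L^p_\beta(0,\infty;L^2)}\le C\,\mathbb E\int_0^\infty(1+t)^{\beta p-1}\|w^0\|_2^p\,dt\le C\,\mathbb E\|w^0\|^p_{\mathcal E_\infty}.\tag{15}$$

Now regard $(\eta,w)$ as a solution of $(\mathrm L_0)$ in which $g$ and $\phi$ are changed by terms of size
$$C\|w\|_{1,q}\le\epsilon\|w\|_{2,q}+C_\epsilon\|w\|_2 .$$
Solutions are unique by (11), so Step 2 applies. Absorbing the first term and using (15) proves the estimate for $\tau=\infty$, uniformly in $\kappa$.

The terms containing $\kappa$ are bounded from the solution space to the data space and are Lipschitz in $\kappa$. The method of continuity therefore gives existence for $\kappa=1$.

Finally, (11) with $\zeta=0$ gives uniqueness up to any stopping time. Stopping the data proves the estimate for general $\tau$. ∎

## 7. Proof of Theorem 2

We seek the solution in the form
$$X=m+R(\mathrm{id}+\xi),\qquad v=P+Rw,\qquad\rho\circ X=(1+\eta)^{-1}.$$
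Put $F=I+\nabla\xi$, $\eta_0=\rho_0^{-1}-1$, $w_0=v_0-P(0)$ and $A_k=R^\top[a_k]R$. Since $R\in SO(3)$, the $A_k$ satisfy the hypotheses of Section 6. The stress is frame-indifferent: $\mathbb T(RF,RM)=R\,\mathbb T(F,M)$. In the rotating frame it equals
$$\widetilde{\mathbb T}=\mathbb S_F(\nabla w)-\big(\pi((1+\eta)^{-1})-\pi(1)\big)\operatorname{cof}F=\mathbb L(\eta,w)+\mathsf a\nabla w+\mathsf c\,\eta .$$
Here $\mathsf a$ and $\mathsf c$ are smooth functions of $(\nabla\xi,\eta)$ that vanish at the origin.

We solve, with initial value $(0,\eta_0,w_0)$ and with $\widetilde{\mathbb T}N=0$,
$$
\begin{aligned}
d\xi&=w\,dt+R^\top\sum_{k>n}\Big(Q_k(t,X)\,dW^k+\tfrac12(DQ_k\,Q_k)(t,X)\,dt\Big),\\
\partial_t\eta&=\rho_0^{-1}\operatorname{cof}F:\nabla w,\\
dw&=\Big(\rho_0^{-1}\operatorname{Div}\widetilde{\mathbb T}-\langle w\rangle_0+\tfrac12\sum_{k\le n}A_k^2w\Big)dt-\sum_{k\le n}A_kw\,dW^k+R^\top(f-\langle f\rangle_0)\,dB .
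\end{aligned}\tag{16}
$$
The term $\langle w\rangle_0$ is artificial, and we show below that it vanishes.

**The iteration.** Put $(\hat\eta,\hat w)=e^{\gamma t}(\eta,w)$, with $\gamma\le1$. The last two equations of (16) become $(\mathrm L_1)$ for $(\hat\eta,\hat w)$, with
$$
\begin{aligned}
H&=\mathsf a\nabla\hat w+\mathsf c\,\hat\eta,\\
h&=\gamma\hat\eta+(\rho_0^{-1}\operatorname{cof}F-I):\nabla\hat w,\\
g&=\gamma\hat w+\eta_0\operatorname{Div}\mathbb L(\hat\eta,\hat w)+\rho_0^{-1}\operatorname{Div}H+\langle\hat w\rangle-\langle\hat w\rangle_0,\\
\phi\,d\mathsf W&=e^{\gamma t}R^\top(f-\langle f\rangle_0)\,dB .
\end{aligned}
$$
For $z=(\xi,\hat\eta,\hat w)$ and $K\ge1$ put
$$\|z\|_t=K^{-1}\|\xi\|_{\mathcal C_t}+\|\hat\eta\|_{\mathcal H_t}+\|\hat w\|_{\mathcal E_t},\qquad t\le T=\infty .$$
To define $\Phi(z,\tau)$, evaluate these data and the right side of the $\xi$-equation at $z$, and stop them at $\tau$. Then integrate the $\xi$-equation and solve $(\mathrm L_1)$.

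Suppose two inputs have norm at most $\delta$ up to time $t$, with $K\delta$ small. Lemma 6(b) and (9) give
$$\|\Delta H\|_{\mathcal G_t}+\|\Delta h\|_{L^p_\beta(0,t;W^{1,q})}+\|\Delta g\|_{L^p_\beta(0,t;L^q)}\le C(\gamma+\varepsilon+K\delta)\|\Delta z\|_t .$$

In the $\xi$-equation, the noise coefficient is bounded and Lipschitz in $W^{2,q}$ with constant $C\vartheta(t)$, uniformly in $m$ and $R$. The Itô correction has the same properties with constant $C\vartheta(t)^2$, and $\vartheta^2\in L^1\cap L^\infty$. By Lemma 6(b) and (c), the $\mathcal C$-norm of the difference of the new displacements is bounded in $p$-th mean by $C_\gamma\|\Delta\hat w\|_{\mathcal E}+C\varepsilon\|\Delta\xi\|_{\mathcal C}$.

Proposition 9 now gives (7) with
$$L=C(\gamma+\varepsilon+K\delta)+C_\gamma K^{-1},$$
where $C$ is independent of $\gamma$. Choose $\gamma$ small, then $K$ large, then $\delta$ small, and finally $\varepsilon_0$ small. We obtain
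$$L\le\tfrac12,\qquad\|\Phi(z,\tau)\|_0\le C\varepsilon\le\delta/2,\qquad\mathbb E\|\Phi(0,\infty)\|_\infty^p\le C\varepsilon^p .$$
Lemma 8 and passage to the limit give a solution of (16) on $[0,\tau]$ with
$$\|z\|_\tau\le\delta,\qquad\mathbb E\|z\|_\tau^p\le C\varepsilon^p,\qquad\mathbb P(\tau<\infty)\le C\varepsilon^p .$$

**Return to (1).** The boundary condition gives $\int\operatorname{Div}\widetilde{\mathbb T}=0$. So $\langle w\rangle_0$ solves a homogeneous linear SDE with zero initial value, and it vanishes.

The process $R$ is driven only by $W^1,\dots,W^n$, so it has zero covariation with $\xi$. Itô's product rule shows that $X$ solves the first equation of (1) with $v=P+Rw$. Since $K\delta$ is small, $X$ is admissible and uniformly bi-Lipschitz, and $\|\xi\|_{2,q}\le1$.

By (2), $\partial_tJ=\operatorname{cof}F:\nabla w=\rho_0\partial_t\eta$. Thus $J=\rho_0(1+\eta)$ and $R\widetilde{\mathbb T}=\mathbb T(\nabla X,\nabla v)$. In $d(Rw)$ the terms containing $A_k$ cancel, which gives the second equation of (1).

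The stated moment bound follows from that for $\|z\|_\tau$ and (9). On $\{\tau=\infty\}$, the drift of $\xi$ is integrable in $W^{2,q}$ and its noise coefficient is square integrable. Hence $\xi(t)$ converges. ∎

## 8. Proof of Proposition 3

Suppose such a solution exists. After a Galilean transformation, $\int\rho_0X=\int\rho_0v=0$. Since $J$ and $1/J$ are bounded, so is the potential energy. The energy identity then gives
$$\sup_t\|v\|_2<\infty,\qquad e(t):=\|\operatorname{sym}\nabla u\|_{L^2(\mathcal O_t)}\in L^2(0,\infty).$$

Put
$$\mathcal I=\int\rho_0XX^\top,\qquad M=\int\rho_0vX^\top,\qquad Z=M\mathcal I^{-1}.$$
The matrices $\mathcal I^{\pm1}$ and $Z$ are bounded, and $ZX$ is the $L^2(\rho_0\,dy)$ projection of $v$ onto the affine functions of $X$. The domains $\mathcal O_t$ are John domains with uniform constants, so Korn's inequality holds on them uniformly [19]. Therefore
$$|\operatorname{sym}Z|+\|v-ZX\|_2\le Ce .$$

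The equations give $\mathcal I'=M+M^\top$ and
$$M'=\int\rho_0vv^\top\,dy-\int_{\mathcal O_t}\mathbb S(\nabla u)\,dx+\varpi I,\qquad\varpi=\int_{\mathcal O_t}(\pi(\rho)-\pi_e)\,dx .$$
The scalar $\varpi$ is bounded. Since $M'$ is symmetric, the skew part of $M$ is constant, and it is nonzero by hypothesis.

By orthogonality, $\int\rho_0vv^\top=Z\mathcal IZ^\top+O(e)$. Differentiating $M=Z\mathcal I$ therefore gives
$$Z'+Z^2=\varpi\,\mathcal I^{-1}+O(e).$$

Consider the translates of these functions by times $t_j\to\infty$ on $[0,1]$. Along a subsequence, $Z$ and $\mathcal I$ converge uniformly and weakly in $W^{1,2}$, and $\varpi$ converges weakly-$*$. The limit $Z_\infty$ is skew and satisfies
$$Z_\infty'+Z_\infty^2=\varpi_\infty\mathcal I_\infty^{-1}.$$
Taking symmetric parts gives $Z_\infty^2=\varpi_\infty\mathcal I_\infty^{-1}$. A skew $3\times3$ matrix is singular, so $\varpi_\infty=0$, and hence $Z_\infty=0$. Thus $M(t_j)\to0$, which contradicts the conservation of its nonzero skew part. ∎

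## References

1. G. Del Sarto, M. Hieber, T. Zöchling, *Noise-driven free boundaries in the compressible Navier–Stokes equations*, arXiv:2605.07953.
2. D. Breit, E. Feireisl, M. Hofmanová, P. B. Mucha, *Compressible fluids excited by space-dependent transport noise*, arXiv:2504.10256.
3. Y. Chen, H. Gao, *Compressible stochastic fluid–structure interaction with transport noise and Navier slip: a stochastic-flow approach*, arXiv:2609.23485.
4. Y. Enomoto, L. von Below, Y. Shibata, *On some free boundary problem for a compressible barotropic viscous fluid flow*, Ann. Univ. Ferrara 60 (2014).
5. W. M. Zajączkowski, *On nonstationary motion of a compressible barotropic viscous fluid bounded by a free surface*, Dissertationes Math. 324 (1993).
6. Y. Shibata, *On the global well-posedness of some free boundary problem for a compressible barotropic viscous fluid flow*, Contemp. Math. 666 (2016).
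7. L. Arnold, H. Crauel, V. Wihstutz, *Stabilization of linear systems by noise*, SIAM J. Control Optim. 21 (1983).
8. V. S. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999).
9. P. Portal, M. Veraar, *Stochastic maximal regularity for rough time-dependent problems*, Stoch. PDE Anal. Comput. 7 (2019).
10. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
11. R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007).
12. J. van Neerven, M. Veraar, L. Weis, *Stochastic maximal $L^p$-regularity*, Ann. Probab. 40 (2012).
13. A. Agresti, M. Veraar, *Stability properties of stochastic maximal $L^p$-regularity*, J. Math. Anal. Appl. 482 (2020), Section 7.
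14. M. Meyries, M. Veraar, *Traces and embeddings of anisotropic function spaces*, Math. Ann. 360 (2014).
15. M. Meyries, M. Veraar, *Pointwise multiplication on vector-valued function spaces with power weights*, J. Fourier Anal. Appl. 21 (2015).
16. N. Lindemulder, M. Meyries, M. Veraar, *Complex interpolation with Dirichlet boundary conditions on the half line*, Math. Nachr. 291 (2018).
17. S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).
18. G. Dore, *$L^p$ regularity for abstract differential equations*, Lecture Notes in Math. 1540 (1993).
19. L. Diening, M. Růžička, K. Schumacher, *A decomposition technique for John domains*, Ann. Acad. Sci. Fenn. Math. 35 (2010).
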